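\documentclass[11pt, a4paper, reqno]{amsart}

\usepackage[margin=28mm]{geometry}
\usepackage{amsmath, amssymb, amsthm, bm, enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\gap}{\operatorname{gap}}

\title{How far are coverage functions from gross substitutes?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dobzinski, Feige, Feldman and Paes Leme asked how well gross substitutes valuations approximate coverage functions and sums of matroid rank functions on $m$ items. They placed both ratios between $\Omega(\log m/\log\log m)$ and $\widetilde O(\sqrt m)$. We prove that both ratios grow polynomially. For coverage functions the ratio lies between $\Omega(m^{1/241})$ and $\widetilde O(m^{1/4})$. For matroid rank sums it is $\Omega((m/\log m)^{1/7})$, and for sums of $a$ rank functions on arbitrarily many items its supremum is exactly $a$. The lower bounds come from an ultrametric inequality for marginal values, which we read off from the tropical semimodule that Elmaazouz attaches to a non-Archimedean lattice.
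\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a finite set of \emph{items}. A \emph{valuation} on $E$ is a nondecreasing function $f\colon 2^E\to\R$ with $f(\varnothing)=0$. We abbreviate $B\cup\{j\}$ to $Bj$ and $B\setminus\{j\}$ to $B\setminus j$, and we put $[k]:=\{1,\dots,k\}$. The \emph{marginal value} of $j$ given $B$ is
\[
    f(j\mid B):=f(Bj)-f(B).
\]
The valuation $f$ is \emph{submodular} if $f(j\mid B)$ is nonincreasing in $B$ for every $j$.

\subsection{Gross substitutes and their sums}

A valuation $g$ is \emph{gross substitutes} (GS) if for all $S,T\subset E$ and $j\in S\setminus T$ we have
\begin{equation}\label{eq:exchange}
    g(S)+g(T)\leq g(S')+g(T'),
\end{equation}
either for $(S',T')=(S\setminus j,\,Tj)$, or for $(S',T')=(Si\setminus j,\,Tj\setminus i)$ with some $i\in T\setminus S$. In other words, $-g$ is $M^\natural$-convex. By \cite{FY}, this is equivalent to the original definition of Kelso and Crawford \cite{KC}, which guarantees the existence of Walrasian equilibria.

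We use the following standard facts, see \cite{Murota,LLN}. Every GS valuation is submodular. Nonnegative multiples of matroid rank functions are GS. If $g_1,\dots,g_a$ are GS, then so is their \emph{convolution}
\[
    g(S):=\max\big\{g_1(S_1)+\dots+g_a(S_a)\colon S=S_1\sqcup\dots\sqcup S_a\big\}.
\]
By monotonicity, the convolution satisfies
\begin{equation}\label{eq:conv}
    \max(g_1,\dots,g_a)\leq g\leq g_1+\dots+g_a.
\end{equation}

A sum of GS valuations need not be GS, and two classes of such sums are in common use. A \emph{matroid rank sum} is a nonnegative linear combination of matroid rank functions. A \emph{coverage function} is a valuation of the form
\[
    f(S)=\mu(X_S),\qquad X_S:=\bigcup_{i\in S}X_i,
\]
where the $X_i$ are subsets of a finite set $\Omega$ with a finite measure $\mu$. Coverage functions are the matroid rank sums built from matroids of rank one.

\begin{definition}
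The \emph{gap} of a valuation $f$ is
\[
    \gap(f):=\inf\big\{\rho\geq1\colon g\leq f\leq\rho\, g\ \text{ for some GS valuation } g\big\}.
\]
We write $\gap_{\rm cov}(m)$ and $\gap_{\rm mrs}(m)$ for its suprema over coverage functions and over matroid rank sums on $m$ items.
\end{definition}

Both suprema are nondecreasing in $m$, because we can add items of value zero and because restrictions of GS valuations are GS. Dobzinski, Feige, Feldman and Paes Leme \cite{DFFP} proved that
\begin{equation}\label{eq:known}
    \Omega\Big(\frac{\log m}{\log\log m}\Big)\leq\gap_{\rm cov}(m)\leq\gap_{\rm mrs}(m)\leq\widetilde O(\sqrt m),
\end{equation}
where $\widetilde O$ hides powers of $\log m$. They posed the growth of these two quantities as an open question \cite[Section 1]{DFFP}. We know of no improvement of \eqref{eq:known} for either class. In particular it has remained possible that both gaps are polylogarithmic, as \cite{DFFP} shows to be the case for budget additive valuations and for concave functions of Rado valuations.

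\subsection{The entropy polynomial of a valuation}

Elmaazouz \cite{Elm} describes the tropicalization of a lattice over a valuation ring through a tropical polynomial built from an $M^\natural$-convex vector $h$. We apply this construction to $h=-g$.

\begin{definition}[cf.~\cite{Elm}]
The \emph{entropy polynomial} of a GS valuation $g$ is
\[
    \varphi_g(v):=\max_{J\subset E}\big(v_J+g(J)\big),\qquad\text{where } v\in\R^E \text{ and } v_J:=\sum_{j\in J}v_j.
\]
A set attaining the maximum is \emph{optimal at $v$}. We write $|\Sigma_g|$ for the set of $v\in\R^E$ at which the optimal sets cover $E$.
\end{definition}

For entropy vectors of loopless valuated bimatroids, \cite[Theorem 4.5]{Elm} shows that the closure of this set is a semimodule over the nonnegative tropical scalars, generated by the vectors of marginal values. In Section~\ref{sec:2} we use this structure to obtain the inequality
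\begin{equation}\label{eq:ultra}
    g(j\mid B)\leq g(j\mid A)+\max_{i\in A}g(i\mid B)\qquad\text{for all } A,B\subset E \text{ and } j\in E,
\end{equation}
where an empty maximum is $0$. Submodularity alone gives \eqref{eq:ultra} only with a sum in place of the maximum.

\begin{example}
Let $K$ be the field of generalized Puiseux series in $t$, with valuation ring $\Ocal_K$. Given vectors $x_i\in K^d$ for $i\in E$, set
\[
    M_S:=\Ocal_K^d+\sum_{i\in S}\Ocal_Kx_i\qquad\text{and}\qquad g(S):=-\operatorname{covol}(M_S).
\]
Here the covolume is the order in $t$ of the determinant of a basis. Then $g(j\mid B)$ is the least $\lambda\geq0$ with $t^\lambda x_j\in M_B$. So \eqref{eq:ultra} says that $t^\lambda x_j\in M_A$ and $t^{\lambda'}M_A\subset M_B$ imply $t^{\lambda+\lambda'}x_j\in M_B$.
\end{example}

\begin{example}\label{ex:small}
Take $X_1=\{1\}$, $X_2=\{2\}$ and $X_3=\{1,2\}$ with the counting measure. For $B=\varnothing$, $A=\{1,2\}$ and $j=3$, the left side of \eqref{eq:ultra} is $2$ and the right side is $1$. So this coverage function is not GS.
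\end{example}

\subsection{Main results}

Our first theorem improves both ends of \eqref{eq:known} for coverage functions.

\begin{theorem}\label{thm:A}
There is a constant $C$ such that for all $m\geq2$,
\[
    \tfrac1{40}\,m^{1/241}\leq\gap_{\rm cov}(m)\leq C\,m^{1/4}(\log m)^5.
\]
In particular, GS valuations approximate neither coverage functions nor matroid rank sums within a factor $m^{o(1)}$.
\end{theorem}

In terms of the number of summands, the answer is exact.

\begin{theorem}\label{thm:B}
Let $a\geq2$. The supremum of $\gap(f)$ over all sums $f$ of $a$ GS valuations, on any number of items, equals $a$. It is approached by coverage functions that are sums of $a$ partition matroid rank functions.
\end{theorem}

The examples behind Theorem~\ref{thm:B} have a number of items at least exponential in $a$. In Section~\ref{sec:4} we use general matroids to reach the gap $a/10$ with $O(a^7\log a)$ items. This gives $\gap_{\rm mrs}(m)=\Omega((m/\log m)^{1/7})$.

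\begin{remark}
A matroid rank sum satisfies every homogeneous linear inequality that holds for all GS valuations, so no such inequality can prove these lower bounds. A violation of \eqref{eq:ultra}, as in Example~\ref{ex:small}, is not enough either, since a multiplicative approximation does not preserve marginal values. Our task is to build instances in which upper bounds on the \emph{values} of $g$ force both terms on the right of \eqref{eq:ultra} to be small.
\end{remark}

\begin{remark}
Our results show that both gaps are $m^{\Theta(1)}$, but they do not determine the exponents. We have not optimized the constant $1/241$.
\end{remark}

\section{An ultrametric inequality}\label{sec:2}

In this section we prove \eqref{eq:ultra} and turn it into a lower bound for the gap. We start with the part of \cite[Theorem 4.5]{Elm} that we need. That theorem is stated for bimatroids, so we include a proof. The exchange argument in the second part is taken from there.

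\begin{lemma}\label{lem:semimodule}
Let $g$ be a GS valuation.
\begin{enumerate}
    \item For every $B\subset E$, the vector $u_B:=(-g(j\mid B))_{j\in E}$ lies in $|\Sigma_g|$.
    \item If $v\in|\Sigma_g|$ and $\lambda\geq0$, then $v+\lambda\bm1\in|\Sigma_g|$.
\end{enumerate}
\end{lemma}
\begin{proof}
By monotonicity and submodularity, every $J\subset E$ satisfies
\[
    (u_B)_J+g(J)\leq g(B\cup J)-\sum_{j\in J}g(j\mid B)\leq g(B).
\]
Equality holds for each set $J=Bj$, and these sets cover $E$. This proves (1).

For (2), fix $j\in E$. Let $S\ni j$ be optimal at $v$, and let $T$ be optimal at $v+\lambda\bm1$. We may assume that $j\notin T$. Take $S',T'$ as in \eqref{eq:exchange}. Then $v_S+v_T=v_{S'}+v_{T'}$, so the optimality of $S$ gives
\[
    v_{T'}+g(T')\geq v_T+g(T).
\]
Since $|T'|\geq|T|$, the set $T'$ is optimal at $v+\lambda\bm1$, and it contains $j$.
\end{proof}

\begin{proposition}\label{prop:ultra}
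Every GS valuation satisfies \eqref{eq:ultra}.
\end{proposition}
\begin{proof}
The case $j\in A$ is trivial, so let $j\notin A$. Put $\lambda:=\max_{i\in A}g(i\mid B)$ and $v:=u_B+\lambda\bm1$. By Lemma~\ref{lem:semimodule}, some set $J\ni j$ is optimal at $v$. Since $v_i\geq0$ for $i\in A$ and $g$ is nondecreasing, we may assume that $A\subset J$. Comparing $J$ with $J\setminus j$ and using submodularity, we get
\[
    g(j\mid B)-\lambda=-v_j\leq g(j\mid J\setminus j)\leq g(j\mid A).\qedhere
\]
\end{proof}

\begin{remark}
Proposition~\ref{prop:ultra} is a numerical form of the transitivity of closure in a valuated matroid, see \cite{JT}. Related statements on how GS demand responds to price changes appear in \cite{SHA}. What is new here is its use against multiplicative approximation.
\end{remark}

The next lemma is the usual threshold form of the greedy algorithm.

\begin{lemma}\label{lem:greedy}
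Let $g$ be any valuation, $R\subset E$ and $\theta>0$. There is $B\subset R$ such that $\theta|B|\leq g(B)$ and $g(i\mid B)\leq\theta$ for all $i\in R$.
\end{lemma}
\begin{proof}
Take a subset $B$ of $R$ that maximizes $g(B)-\theta|B|$.
\end{proof}

\begin{definition}
An \emph{array} in $E$ consists of a nonempty finite set $\Zcal$, a map $x\colon\Zcal\times[k]\to E$, and partitions $\Pcal_1,\dots,\Pcal_k$ of $\Zcal$ into \emph{blocks}. Blocks of different partitions are regarded as different. The \emph{column} of $z\in\Zcal$ is the set $\{x(z,1),\dots,x(z,k)\}$. For a block $C\in\Pcal_j$ and an integer $n\geq1$ we put
\[
    R_C:=\{x(z,i)\colon z\in C,\ i\neq j\}\qquad\text{and}\qquad T_C:=\{x(z_1,j),\dots,x(z_n,j)\},
\]
where $z_1,\dots,z_n$ are independent and uniform in $C$.
\end{definition}

All of our lower bounds follow from the next proposition.

\begin{proposition}\label{prop:criterion}
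Let $f$ be a valuation on $E$. Suppose that an array, an integer $n\geq1$ and numbers $\varepsilon,\eta,\delta,\kappa>0$ satisfy the following conditions.
\begin{enumerate}[label=\textup{(A\arabic*)}]
    \item\label{A1} Every column has value at most $\varepsilon k$.
    \item\label{A2} $f(S)\leq\eta n+\delta|S|$ for every block $C$ and every $S\subset R_C$.
    \item\label{A3} $\EE f(T_C)\geq\kappa n$ for every block $C$.
\end{enumerate}
Then
\[
    \gap(f)\geq\frac{\kappa}{\varepsilon+(\sqrt\eta+\sqrt\delta)^2}.
\]
In particular, if $\varepsilon=\eta=\delta$ and $\kappa=1/2$, then $\gap(f)\geq1/(10\delta)$.
\end{proposition}
\begin{proof}
Let $g$ be GS with $g\leq f\leq\rho g$. Set
\[
    A_{z,j}:=\{x(z,i)\colon i<j\}\qquad\text{and}\qquad\Delta(z,j):=g\big(x(z,j)\mid A_{z,j}\big).
\]
For each $z$, the sum $\sum_j\Delta(z,j)$ telescopes to the $g$-value of the column of $z$. By \ref{A1}, the average of $\Delta$ over $\Zcal\times[k]$ is at most $\varepsilon$. The sets $C\times\{j\}$ with $C\in\Pcal_j$ partition $\Zcal\times[k]$, so we can fix one on which the average of $\Delta$ is at most $\varepsilon$.

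Apply Lemma~\ref{lem:greedy} to $g$ and $R_C$ with $\theta:=\delta+\sqrt{\eta\delta}$. By \ref{A2}, the resulting set $B$ satisfies $\theta|B|\leq g(B)\leq\eta n+\delta|B|$. Hence $|B|\leq n\sqrt{\eta/\delta}$, and therefore
\[
    g(B)\leq n\big(\eta+\sqrt{\eta\delta}\big).
\]
For $z\in C$ we have $A_{z,j}\subset R_C$, so Proposition~\ref{prop:ultra} gives
\[
    g\big(x(z,j)\mid B\big)\leq\Delta(z,j)+\theta.
\]
Monotonicity and submodularity now yield
\[
    \EE g(T_C)\leq g(B)+n(\varepsilon+\theta)\leq n\big(\varepsilon+(\sqrt\eta+\sqrt\delta)^2\big).
\]
On the other hand, \ref{A3} gives $\rho\,\EE g(T_C)\geq\kappa n$.
\end{proof}

\section{Proof of the main results}\label{sec:3}

\subsection{Counting subwords}

The lower bounds in Theorems~\ref{thm:A} and~\ref{thm:B} use the same family of coverage functions. Fix positive integers $D$, $q$ and $s\leq u$, and distinct words $c_1,\dots,c_k\in[D]^u$. Let $E$ be the set of words of length $u$ over the alphabet $[D]\times[q]$ whose first components spell one of the $c_j$. Thus $|E|=kq^u$. Define
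\begin{equation}\label{eq:subwords}
    f(S):=\binom us^{-1}\sum_{I\subset[u],\ |I|=s}\big|\{y|_I\colon y\in S\}\big|.
\end{equation}
This is a coverage function, in which the item $y$ covers the points $(I,y|_I)$. Each term of the sum is the rank function of a partition matroid.

\begin{lemma}\label{lem:subwords}
Let $0\leq\tau\leq s$ and $n\geq1$ be integers, and let $\delta>0$. Suppose that for all $i\neq j$, a uniform $s$-subset of $[u]$ contains more than $\tau$ positions where $c_i$ and $c_j$ agree with probability at most $\delta$. Then the function \eqref{eq:subwords} admits an array satisfying \ref{A1}--\ref{A3} with this $\delta$ and with any positive $\varepsilon,\eta,\kappa$ such that
\[
    \varepsilon k\geq D^s,\qquad\eta n\geq\sum_{t=0}^{\tau}\binom st q^tD^{s-t},\qquad\kappa n\leq q^s\big(1-(1-q^{-s})^n\big).
\]
\end{lemma}
\begin{proof}
Let $\Zcal$ be the set of all maps $z\colon[u]\times[D]\to[q]$. Let $x(z,j)$ be the word whose $\ell$-th letter is $\big(c_j(\ell),\,z(\ell,c_j(\ell))\big)$. Two maps lie in the same block of $\Pcal_j$ if they agree outside $\{(\ell,c_j(\ell))\colon\ell\in[u]\}$.

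Within a column, the letter in a given position is determined by its first component. So a column has at most $D^s$ restrictions to each $I$, which gives \ref{A1}.

Fix $C\in\Pcal_j$. If $z$ is uniform in $C$, then $x(z,j)|_I$ is uniform on a set of $q^s$ words. Among $n$ independent samples, the expected number of distinct words is $q^s(1-(1-q^{-s})^n)$. This gives \ref{A3}.

Call a letter in position $\ell$ \emph{special} if its first component is $c_j(\ell)$. There are $q$ such letters. The words of $R_C$ use fewer than $D$ other letters in position $\ell$, because $z(\ell,c)$ is constant on $C$ for $c\neq c_j(\ell)$. So, for each $I$, at most $\eta n$ distinct restrictions of words of $R_C$ have $\tau$ or fewer special letters. The special letters of a word $x(z,i)\in R_C$ are in the positions where $c_i$ and $c_j$ agree. Hence its restriction has more than $\tau$ special letters for at most a fraction $\delta$ of the sets $I$. Counting these remaining restrictions once for each word of $S$ gives \ref{A2}.
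\end{proof}

\subsection{Proof of the lower bound in Theorem~\ref{thm:A}}

Let $w\geq1$ be an integer and set
\[
    s=4w,\quad\tau=3w,\quad u=32w,\quad D=2^8,\quad q=2^{14},\quad k=2^{34w},\quad n=q^s=2^{56w}.
\]
We choose the $c_j$ by the Gilbert--Varshamov argument. At most $\binom{32w}{8w}D^{24w}\leq(4e)^{8w}D^{24w}$ words of $[D]^u$ agree with a given word in $8w$ or more positions. So a greedy choice produces at least $(D/4e)^{8w}$ words, any two of which agree in fewer than $8w=u/4$ positions. Since $(D/4e)^2>2^9$, this number exceeds $2^{36w}$, and we keep $k$ of the words.

Fix $i\neq j$ and draw $s$ distinct positions in random order. Any prescribed $3w$ of the draws are all positions of agreement with probability at most $4^{-3w}$. So the probability in Lemma~\ref{lem:subwords} is at most $\binom{4w}{3w}4^{-3w}\leq4^{-w}$. Moreover, since $q\geq D$,
\[
    D^s=2^{32w}=4^{-w}k\qquad\text{and}\qquad\sum_{t=0}^{3w}\binom{4w}{t}q^tD^{4w-t}\leq2^{4w}q^{3w}D^w=2^{54w}=4^{-w}n.
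\]
Finally $1-(1-1/n)^n\geq1/2$. We may therefore take $\varepsilon=\eta=\delta=4^{-w}$ and $\kappa=1/2$. Proposition~\ref{prop:criterion} gives
\[
    \gap(f)\geq4^w/10,\qquad\text{where }|E|=kq^u=2^{482w}.
\]
Given $m$, let $w\geq0$ be maximal with $2^{482w}\leq m$. Then $4^w\geq m^{1/241}/4$. The bound $\gap_{\rm cov}(m)\geq4^w/10$ is trivial for $w=0$ and was just proved for $w\geq1$. \qed

\subsection{Proof of Theorem~\ref{thm:B}}

By \eqref{eq:conv}, the convolution of $a$ GS valuations approximates their sum within a factor $a$.

For the converse, let $D\geq a$ be a prime and set
\[
    s=1,\quad\tau=0,\quad u=a,\quad q=D^3,\quad k=n=D^2.
\]
Let the words $c_j$ list the values of the $D^2$ affine functions $\F_D\to\F_D$ at $a$ fixed distinct points. Two of these words agree in at most one position, so we may take $\delta=1/a$. We have $q(1-(1-1/q)^n)\geq n(1-n/q)$, so Lemma~\ref{lem:subwords} applies with $\varepsilon=\eta=1/D$ and $\kappa=1-1/D$. Therefore
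\[
    \gap(f)\geq\frac{1-D^{-1}}{D^{-1}+(D^{-1/2}+a^{-1/2})^2},
\]
and the right side tends to $a$ as $D\to\infty$. The coverage function $af$ has the same gap as $f$, and it is a sum of $a$ partition matroid rank functions. \qed

\subsection{Proof of the upper bound in Theorem~\ref{thm:A}}

We first treat one scale of values and one size of sets. Put
\[
    \Lambda:=\lfloor\log_2m\rfloor+1,\qquad\rho:=(512\,m\Lambda)^{1/4},\qquad\lambda:=2+2\ln(4m),\qquad\Gamma:=(6\lambda+\Lambda)\rho.
\]
A set $T$ is \emph{free} for $f$ if $f(T')\geq|T'|$ for all $T'\subset T$.

\begin{proposition}\label{prop:scale}
Let $f$ be a coverage function on at most $m$ items, each of value at least $1$, and let $N\geq1$ be an integer. There is a matroid whose rank function $r$ satisfies $r\leq\Gamma f$, and $r(T)\geq N/2$ for every free set $T$ of size $N$.
\end{proposition}
\begin{proof}
Say that an item $i$ is \emph{$\gamma$-close} to $W\subset\Omega$ if $\mu(X_i\setminus W)\leq\gamma$. If all items of a free set $T$ are $\frac12$-close to $W$, then $|T|\leq\mu(W)+|T|/2$, that is,
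\begin{equation}\label{eq:close}
    |T|\leq2\mu(W).
\end{equation}
A \emph{cluster} is a pair $(L,W)$ in which $L$ is a nonempty set of items that are $\frac14$-close to $W$, and
\[
    \mu(W)\leq N/\rho,\qquad|L|\geq\rho^2\mu(W).
\]
Choose a maximal family of clusters $(L_p,W_p)$ with pairwise disjoint $L_p$. Then $\sum_p\mu(W_p)\leq m/\rho^2$. Put $E_1:=\bigcup_pL_p$ and $E_0:=E\setminus E_1$.

\medskip\noindent\textbf{Step 1.} We construct a matroid on $E_0$ by sampling $\Omega$, as is done for sketches of coverage functions in \cite{BDFKNR}. For nonempty $B\subset E_0$ let
\[
    R(B):=\{i\in E_0\colon f(i\mid B)\leq1/(4\rho)\}.
\]
By maximality, $(R(B),X_B)$ is not a cluster. So if $f(B)\leq N/\rho$, then $|R(B)|<\rho^2f(B)$, and hence
\begin{equation}\label{eq:container}
    f(R(B))\leq(1+\rho/4)f(B)\leq\rho f(B).
\end{equation}

At each $\omega\in\Omega$, independently, place a Poisson number of \emph{slots} with mean $\lambda\mu(\omega)$. The number $P(S)$ of slots in $X_S$ is Poisson with mean $\lambda f(S)$. Thus $\EE e^{P(S)}\leq e^{2\lambda f(S)}$ and $\EE e^{-P(S)}\leq e^{-\lambda f(S)/2}$. For nonempty $B\subset E_0$ and nonempty free $T\subset E_0$, Markov's inequality gives
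\[
    \Pr\big[P(R(B))>2\lambda f(R(B))+\lambda|B|\big]\leq(4m)^{-|B|},\qquad\Pr\big[P(T)<|T|\big]\leq(4m)^{-|T|}.
\]
These bounds sum to at most $2\sum_{i\geq1}4^{-i}<1$, so we can fix slots for which none of the events occurs.

Let $r_0$ be the rank function of the transversal matroid on $E_0$ in which $i$ may be matched to any slot in $X_i$. By Hall's theorem, free subsets of $E_0$ are independent. Now let $S\subset E_0$ be nonempty with $f(S)\leq N/\rho$. Lemma~\ref{lem:greedy} gives $B\subset S$ with $|B|\leq4\rho f(B)$ and $f(i\mid B)\leq1/(4\rho)$ for all $i\in S$. The set $B$ is nonempty because items have value at least $1$, and $S\subset R(B)$. By \eqref{eq:container},
\begin{equation}\label{eq:r0}
    r_0(S)\leq P(R(B))\leq2\lambda\rho f(B)+4\lambda\rho f(B)\leq6\lambda\rho f(S).
\end{equation}

\medskip\noindent\textbf{Step 2.} Let $r_1$ be the rank function of the partition matroid on $E_1$ whose independent sets have at most $2N/\rho$ items in each $L_p$. By \eqref{eq:close}, free subsets of $E_1$ are independent. Call an independent set $S$ \emph{bad} if $|S|>\rho f(S)$. We claim that if $V$ is a disjoint union of bad sets, then at least half of the items of $V$ are $\frac12$-close to a common set $W$ with $\mu(W)\leq N/(4\Lambda)$.

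We may assume that $V\neq\varnothing$. Select each cluster independently with probability $\pi:=\min(1,64N/\rho^2)$, and let $W$ be the union of the selected $W_p$. Then
\[
    \EE\mu(W)\leq64Nm/\rho^4=N/(8\Lambda).
\]
If $\pi=1$, every item of $E_1$ is $\frac14$-close to $W$ and the claim holds. So assume that $\pi<1$.

Put $Y_i:=X_i\cap W_p$ for $i\in L_p$, and let $S$ be bad. For $\omega\in X_S$, let $d(\omega)$ be the number of indices $p$ such that $\omega\in Y_i$ for some $i\in S\cap L_p$. Since $S$ is independent, $\omega$ lies in $Y_i$ for at most $2Nd(\omega)/\rho$ items $i\in S$. Also $\Pr[\omega\notin W]\leq(1-\pi)^{d(\omega)}$. Using $d(1-\pi)^d\leq1/\pi$, we obtain
\[
    \EE\sum_{i\in S}\mu(Y_i\setminus W)\leq\frac{2N}{\rho\pi}f(S)=\frac{\rho f(S)}{32}<\frac{|S|}{32}.
\]
An item that is not $\frac12$-close to $W$ has $\mu(Y_i\setminus W)>\frac14$. So the expected number of such items in $V$ is at most $|V|/8$. By Markov's inequality, their number exceeds $|V|/2$ with probability at most $\frac14$, and $\mu(W)$ exceeds $N/(4\Lambda)$ with probability at most $\frac12$. The claim follows.

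\medskip\noindent\textbf{Step 3.} Start from $U_0:=E_1$. Given $U_t$, let $V_t$ be the union of a maximal family of disjoint bad subsets of $U_t$, and put $G_t:=U_t\setminus V_t$. Apply the claim to $V_t$ to get a set $W^{(t)}$, and let $U_{t+1}$ consist of the items of $V_t$ that are not $\frac12$-close to $W^{(t)}$. Then $|U_{t+1}|\leq|U_t|/2$, so $U_\Lambda=\varnothing$.

Put $G:=G_0\cup\dots\cup G_{\Lambda-1}$. No $G_t$ contains a bad set, so $r_1(S\cap G_t)\leq\rho f(S)$ for all $S$. Therefore
\begin{equation}\label{eq:r1}
    r_1(S\cap G)\leq\Lambda\rho f(S).
\end{equation}
Every item of $E_1\setminus G$ is $\frac12$-close to $W^{(0)}\cup\dots\cup W^{(\Lambda-1)}$, which has measure at most $N/4$. By \eqref{eq:close}, a free set has at most $N/2$ items in $E_1\setminus G$. Hence the matroid rank function
\[
    r(S):=\min\big(N,\ r_0(S\cap E_0)+r_1(S\cap G)\big)
\]
is at least $N/2$ on free sets of size $N$. If $f(S)>N/\rho$, then $r(S)\leq N<\rho f(S)$. Otherwise \eqref{eq:r0} and \eqref{eq:r1} give $r(S)\leq\Gamma f(S)$.
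\end{proof}

We now combine dyadic scales by convolution, in the spirit of the treatment of Rado valuations in \cite{DFFP}.

\begin{proof}[Proof of the upper bound]
Let $f\neq0$ be a coverage function on $m$ items, and let $f_{\min}$ be the least positive value of an item. Let $\theta$ range over the integer powers of $2$ in $[f_{\min}/(4m),f(E)]$, and let $N$ range over the $\Lambda$ powers of $2$ in $[1,m]$. Apply Proposition~\ref{prop:scale} to $f/\theta$ on the items of $f$-value at least $\theta$, and add the other items as loops. Call the resulting rank function $r_{\theta,N}$. Let $g$ be the convolution of all the valuations $\theta r_{\theta,N}$. It is GS, and it vanishes wherever $f$ does. Fix $S$ with $f(S)>0$.

We first bound $g(S)$ from above. For fixed $N$, the terms $\theta r_{\theta,N}(S)$ with $\theta>f(S)$ vanish. At most $\Lambda$ terms have $f(S)/m<\theta\leq f(S)$, and each is at most $\Gamma f(S)$. Each remaining term is at most $\theta m$, so these sum to at most $2f(S)$. By \eqref{eq:conv},
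\[
    g(S)\leq\Lambda(\Lambda\Gamma+2)f(S).
\]

For the bound from below, order $S$ and let $y_i$ be the marginal $f$-value of $i$ given its predecessors. The $y_i$ sum to $f(S)$, so those with $y_i\geq f(S)/(2m)$ sum to at least $f(S)/2$. They fall into at most $\Lambda+2$ intervals $[\theta,2\theta)$ with $\theta$ in our range. So there are $\theta$ and $T\subset S$ such that $y_i\geq\theta$ on $T$ and $\theta|T|\geq f(S)/(4(\Lambda+2))$. By submodularity, $T$ is free for $f/\theta$. Choosing $N$ with $|T|/2<N\leq|T|$, we get
\[
    g(S)\geq\theta r_{\theta,N}(T)\geq\frac{\theta N}{2}\geq\frac{f(S)}{16(\Lambda+2)}.
\]
After rescaling $g$, the two bounds give $\gap(f)=O(\Lambda^3\Gamma)=O(m^{1/4}(\log m)^{17/4})$.
\end{proof}

\section{Beyond coverage functions}\label{sec:4}

General matroids give a much better exponent than coverage functions. They also show that Theorem~\ref{thm:B} holds, up to a constant factor, with polynomially many items.

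\begin{theorem}\label{thm:C}
For every prime $a$ there is a sum $f$ of $a$ matroid rank functions on $128\,a^7\lceil\ln(128a^5)\rceil$ items with $\gap(f)\geq a/10$. Consequently
\[
    \gap_{\rm mrs}(m)=\Omega\big((m/\log m)^{1/7}\big).
\]
\end{theorem}

The matroids in the proof are a variant of those of Balcan and Harvey \cite{BH}, who use expansion and truncation to give low rank to many nearly disjoint sets. Throughout this section we set
\[
    k=a^2,\qquad\beta=\lceil\ln(128a^5)\rceil,\qquad n=2a^2\beta,\qquad M=64a^3n.
\]
For a family $J$ of $n$-element blocks in $[M]$, let $\operatorname{ex}(J):=n|J|-|\bigcup J|$. A point lying in $d\geq1$ blocks of $J$ contributes $d-1$ to $\operatorname{ex}(J)$.

\begin{lemma}\label{lem:partitions}
There are partitions $\Pcal_1,\dots,\Pcal_k$ of $[M]$ into blocks of size $n$ such that $\operatorname{ex}(J)\leq\beta|J|$ for every family $J$ of at most $4a$ of their blocks.
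\end{lemma}
\begin{proof}
Cut $k$ independent uniform orderings of $[M]$ into consecutive blocks. This gives $64a^5$ labelled blocks. Fix a family $J$ of $s$ labels, where $1\leq s\leq4a$, and reveal its $sn$ points one at a time. Suppose that $c$ distinct points have been seen, $c'$ of them in the ordering to which the next point belongs. The next point is then a repeat with probability $(c-c')/(M-c')\leq sn/M$. Since $\operatorname{ex}(J)$ is the number of repeats,
\[
    \Pr[\operatorname{ex}(J)\geq\beta s]\leq\binom{sn}{\beta s}\Big(\frac{sn}{M}\Big)^{\beta s}\leq\Big(\frac{esn^2}{\beta M}\Big)^{\beta s}\leq\Big(\frac e8\Big)^{\beta s}\leq e^{-\beta s}.
\]
The total failure probability is at most $\sum_{s=1}^{4a}(64a^5e^{-\beta})^s\leq\sum_{s=1}^{4a}2^{-s}<1$.
\end{proof}

Fix such partitions. With $\Zcal=[M]$, $E=[M]\times[k]$ and $x(z,j)=(z,j)$, they form an array.

\begin{lemma}\label{lem:matroid}
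For every map $\chi\colon[k]\to\F_a$ there is a matroid on $E$ whose rank function $r_\chi$ has the following properties.
\begin{enumerate}
    \item Every column has rank at most $a$.
    \item If $C\in\Pcal_j$ and $S\subset R_C$, then $r_\chi(S)\leq n/a+|\{(z,i)\in S\colon\chi(i)=\chi(j)\}|$.
    \item If $C\in\Pcal_j$, then $C\times\{j\}$ is independent.
\end{enumerate}
\end{lemma}
\begin{proof}
Define $\psi\colon E\to[M]\times\F_a$ by $\psi(z,i):=(z,\chi(i))$. For $C\in\Pcal_j$ put $W_C:=C\times(\F_a\setminus\{\chi(j)\})$. For $S\subset E$ and a family $J$ of blocks, put $W_J:=\bigcup_{C\in J}W_C$ and
\[
    \Phi(S,J):=|\psi(S)\cup W_J|-\big((a-1)n-n/a\big)|J|.
\]
This is a coverage function minus an additive function, so it is jointly submodular in $(S,J)$. Since $|W_J|\geq(a-1)|\bigcup J|$ and $n/a=2a\beta$, Lemma~\ref{lem:partitions} gives
\begin{equation}\label{eq:Phi}
    \Phi(S,J)\geq\Phi(\varnothing,J)\geq2a\beta|J|-(a-1)\operatorname{ex}(J)\geq a\beta|J|\qquad\text{for }|J|\leq4a.
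\end{equation}
We define
\[
    r_\chi(S):=\min\Big(n,\ \min_{|J|\leq2a}\Phi(S,J)\Big).
\]
This function is integer valued, it vanishes on $\varnothing$ by \eqref{eq:Phi}, and it increases by $0$ or $1$ when an item is added. By \eqref{eq:Phi} we have $\Phi(S,J)\geq n$ for $2a<|J|\leq4a$. Hence $r_\chi(S)\leq\Phi(S,J)$ whenever $|J|\leq4a$.

We check submodularity for two sets $S,S'$. If one of them has value $n$, then so does their union, and the inequality follows from monotonicity. Otherwise the two minima are attained at families $J,J'$ of size at most $2a$, and
\[
    r_\chi(S)+r_\chi(S')\geq\Phi(S\cup S',J\cup J')+\Phi(S\cap S',J\cap J')\geq r_\chi(S\cup S')+r_\chi(S\cap S').
\]
So $r_\chi$ is a matroid rank function.

Taking $J=\varnothing$ gives (1), and taking $J=\{C\}$ gives (2). For (3), let $T=C\times\{j\}$, so that $\Phi(T,\varnothing)=n$. Let $1\leq|J|\leq2a$. A point $(z,\chi(j))$ of $\psi(T)$ lies in $W_J$ only if $z$ belongs to a block of $J$ other than $C$. The number of such $z\in C$ is at most
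\[
    \operatorname{ex}(J\cup\{C\})\leq\beta(|J|+1)\leq a\beta|J|.
\]
By \eqref{eq:Phi}, we get $\Phi(T,J)=\Phi(\varnothing,J)+|\psi(T)\setminus W_J|\geq n$. Thus $r_\chi(T)=n=|T|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Identify $[k]$ with $\F_a^2$, and for $\sigma\in\F_a$ let $\chi_\sigma(y_1,y_2):=\sigma y_1+y_2$. Put
\[
    f:=\sum_{\sigma\in\F_a}r_{\chi_\sigma}.
\]
We apply Proposition~\ref{prop:criterion} to $f/a$. Part (1) of Lemma~\ref{lem:matroid} gives \ref{A1} with $\varepsilon=1/a$. For $i\neq j$, at most one $\sigma$ satisfies $\chi_\sigma(i)=\chi_\sigma(j)$, so part (2) gives \ref{A2} with $\eta=\delta=1/a$. By part (3) we have $f(T_C)/a=|T_C|$. The expectation of $|T_C|$ is $n(1-(1-1/n)^n)\geq n/2$, which gives \ref{A3} with $\kappa=1/2$. Hence $\gap(f)\geq a/10$.

The number of items is $Mk=128a^7\beta$. For large $m$, Bertrand's postulate provides a prime $a=\Omega((m/\log m)^{1/7})$ for which this number is at most $m$.
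\end{proof}

\end{document}
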